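# Time-consistent species trees in near-linear time, and their enumeration with polynomial delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafond and Hellmuth showed that one can decide in $O(n^3)$ time whether an event-labeled gene tree with $n$ leaves has a time-consistent species tree. They asked whether all such species trees can be listed efficiently. For $k\le n$ species, we solve the decision and construction problem deterministically in $O(n\log^2k/\log\log k)$ time. If speciations have bounded degree, we solve it in expected time $O(n+k^{1+\varepsilon})$, which is linear for $n\ge k^{1+\varepsilon}$. This also gives a new bound for the classical rooted triplet consistency problem. Finally, we list all time-consistent species trees with delay $O(nk\log^2k/\log\log k)$.

## 1. Introduction

In an event-labeled gene tree, every inner vertex is marked as a speciation, a duplication or a horizontal transfer. A species tree is time-consistent for it if the gene tree can be embedded in the species tree so that no gene travels back in time. Section 2 gives the definitions. Throughout, $n$ is the number of genes and $k\le n$ is the number of species.

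### Previous results

Nøjgaard et al. [15] test time-consistency in $O(n\log k)$ time when a reconcilable species tree is given. When the species tree is unknown, the best bound we know of is the $O(n^3)$ algorithm of Lafond and Hellmuth [13]. It builds a set of up to $\Theta(n^3)$ rooted triplets, and its authors write that a faster algorithm avoiding this set would be "a quite surprising result". They leave open whether all solutions can be listed efficiently.

Without transfers, the problem is one of rooted tree compatibility, for which more is known.

- Consistency of $m$ triplets on $k$ species is decided by the BUILD algorithm [2]. The implementation of Henzinger, King and Warnow [9], combined with current connectivity structures [17, 11], takes $O(k+m\log^2k/\log\log k)$ time, or $O(k+m\log k(\log\log k)^2)$ expected time.
- The bounds known to us that are linear in $m$ have an additive term of at least $k^2$. An example is $O(m+k^2\log k)$ [9].
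- Deng and Fernández-Baca [6] test compatibility of trees of arbitrary degree and total size $M$ in $O(M\log^2M)$ time.
- Algorithms that list the trees displaying given triplets appear in [5, 14].

These methods treat disjoint subtrees of the species tree independently. Transfers destroy this independence, because a split in one subtree may have to wait for a split in another.

### New results

The paper [13] uses two formulations. One asks for a time-consistent reconciliation map. The other, the *gene tree consistency* (GTC) problem, is stated through triplets and an auxiliary digraph. They agree when all speciations are binary but can differ otherwise (Example 10). Our theorems hold for each formulation. The input may be a forest of gene trees with arbitrary degrees.

**Theorem 1.** Let $T$ be an event-labeled gene forest with $n$ leaves on $k$ species, in which every speciation has at most $\Delta\ge2$ children. Let $S_0$ be any species tree, for example the star. One can construct a binary time-consistent species tree for $T$ that refines $S_0$, or decide that no refinement of $S_0$ is time-consistent, in each of the following bounds:

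- **(a)** deterministic time $O(n\log^2k/\log\log k)$;
- **(b)** expected time $O(n\log k\,(\log\log k)^2)$;
- **(c)** expected time $O(n\log\Delta+k^{1+\varepsilon})$, for any fixed $\varepsilon>0$.

A time-consistent reconciliation map is obtained within the same time. The same bounds hold for the GTC problem.

For binary gene trees with $n\ge k^{1+\varepsilon}$, bound (c) is linear and therefore optimal. This is the situation of many gene families over a common set of species.

**Theorem 2.** In the setting of Theorem 1, and in either formulation, all solution trees can be listed without repetition in polynomial space. The delay is $O(k)$ times any of the bounds (a)–(c), in expectation for (b) and (c). The same holds for listing only the binary solutions.

**Corollary 3.** For any fixed $\varepsilon>0$, consistency of $m$ rooted triplets on $k$ species can be decided, and a displaying tree constructed, in expected time $O(m+k^{1+\varepsilon})$.

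The randomized algorithms always return correct answers. We work on a word RAM, assume $k\ge 2$, and take all logarithms to be at least 1.

We do not obtain linear time for all $n$ and $k$. Triplet consistency is a special case of our problem with $n=3m$ (Section 4), and (a) and (b) match the general bounds quoted above for that case.

### Method

We encode the gene forest by $O(n)$ timing constraints, using one representative species per gene vertex. One sweep forward in time then solves the constraints. The sweep combines topological sorting, as in [13], with the use of connectivity in [2, 9, 6]. It is related to the RankedTree algorithm for relative divergence dates [4].

Bound (c) also needs a data structure that reports the pairs separated by a cut, at constant expected amortized cost per pair. Enumeration rests on postponing one split for as long as possible, which reveals all ways of making that split.

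## 2. Definitions

**Species trees.** Let $\Sigma=\{1,\dots,k\}$. A *species tree* $S$ is a rooted tree with leaf set $\Sigma$ whose inner vertices have at least two children. The *cluster* of a vertex is the set of leaves below it. The tree $S$ *refines* $S_0$ if every cluster of $S_0$ is a cluster of $S$. It *displays* the triplet $ab|c$ if $\operatorname{lca}(a,b)$ is strictly below $\operatorname{lca}(a,b,c)$.

**Gene forests.** A *gene forest* $T$ is a rooted forest with a surjection from its leaves to $\Sigma$. Each inner vertex has at least two children and is a speciation, a duplication or a transfer. Each transfer vertex has at least one outgoing *transfer edge* and at least one outgoing *vertical edge*. All edges leaving other vertices are vertical.

Let $Z_v\neq\emptyset$ be the set of species of the leaves reachable from $v$ along vertical edges. Call two vertices a *divergent pair* if they are children of the same speciation or the ends of a transfer edge. We require $Z_v\cap Z_w=\emptyset$ for every divergent pair $v,w$. These are assumptions (O1)–(O3) of [13].

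**Time-consistency.** As in [15], add an extra edge above the root of $S$. Order vertices and edges by ancestry $\preceq$, with each edge strictly between its ends. The tree $S$ is *time-consistent* for $T$ if there is a map $\mu:V(T)\to V(S)\cup E(S)$ with the following properties.

- **(R1)** If $v$ is a leaf or a speciation, then $\mu(v)=\operatorname{lca}(Z_v)$. Otherwise $\mu(v)$ is an edge.
- **(R2)** Divergent pairs have incomparable images.
- **(R3)** If $v\ne u$ is reachable from $u$ along vertical edges, then $\mu(v)\preceq\mu(u)$, with equality only if both images are edges.
- **(R4)** There are real functions $\tau_T,\tau_S$ on the vertices of $T$ and $S$, strictly increasing away from the roots, such that $\tau_T(v)=\tau_S(\mu(v))$ if $\mu(v)$ is a vertex, and $\tau_S(x)<\tau_T(v)<\tau_S(y)$ if $\mu(v)$ is the edge $(x,y)$.

These restate axioms (M1)–(M3), (B1) and (B2) of [13].

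**The GTC formulation.** Let $\mathcal R(T)$ consist of all triplets $xy|z$ with $x\neq y$ in $Z_v$ and $z\in Z_w$, where $v,w$ is a divergent pair in either order. Put $v^*=\operatorname{lca}(Z_v)$ if $v$ is a leaf or a speciation, and $v^*=v$ otherwise. The digraph $A(T,S)$ on $V(T)\cup V(S)$ has the following arcs:

- **(A1)** $u^*\to v^*$ for each edge $(u,v)$ of $T$;
- **(A2)** the edges of $S$, directed away from the root;
- **(A3)** $u\to\operatorname{lca}(Z_u)$ for each duplication or transfer $u$;
- **(A4)** $\operatorname{lca}(Z_u\cup Z_v)\to u$ for each transfer edge $(u,v)$.

The tree $S$ is a *GTC solution* if it displays $\mathcal R(T)$ and $A(T,S)$ is acyclic.

## 3. Timing systems

A *dating* $\tau$ of $S$ assigns real numbers to the inner vertices, strictly increasing away from the root, and assigns $\infty$ to the leaves. For nonempty $A\subseteq\Sigma$, put $d(A)=\tau(\operatorname{lca}A)$, and write $d(a,b)=d(\{a,b\})$. We use the following fact repeatedly.

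> **(★)** For every real $t$, the relation $d(a,b)>t$ is an equivalence relation on $\Sigma$. Moreover, $d(A)>t$ if and only if $A$ lies in one equivalence class.

The equivalence classes are the clusters of the highest vertices dated later than $t$.

A *timing system* consists of a set $E$ of *events*, a list of *groups* $B\subseteq\Sigma$ with $|B|\ge2$, and constraints of four kinds on unknown times $\theta:E\to\mathbb R$.

| Kind | Constraint |
|---|---|
| precedence | $\theta(f)<\theta(e)$ |
| hold | $\theta(e)<d(a,b)$, for given species $a\ne b$ |
| break | $d(B)<\theta(e)$, for a given group $B$ |
| isolation | $d(a,b)<\theta(e)$ for all $b\in B\setminus\{a\}$, for a given group $B$ and $a\in B$ |

Groups are stored once, so each constraint takes $O(1)$ words. The *size* of the system is
$$N=k+|E|+\#\text{constraints}+\sum_B|B|.$$
A *solution* is a triple $(S,\tau,\theta)$ satisfying all constraints. We then call $S$ *feasible*.

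**Theorem 4.** For a timing system, one can find a solution with a binary tree, or decide that there is no solution at all, in

- **(a)** deterministic time $O(N\log^2k/\log\log k)$;
- **(b)** expected time $O(N\log k(\log\log k)^2)$;
- **(c)** expected time $O(N+\sum_B|B|\log|B|+k^{1+\varepsilon})$, for any fixed $\varepsilon>0$.

The feasible trees, or the feasible binary trees, can be listed in polynomial space with delay $O(k)$ times any of these bounds.

### The sweep

We may assume that the pairs $ab$ occurring in holds form a connected graph on $\Sigma$. Otherwise, add one event with holds along a path through $\Sigma$. This event can be placed before all dates, so the feasible trees do not change.

Initially all events are *unfired*. Let $G$ be the multigraph on $\Sigma$ with one edge $ab$ for each hold $\theta(e)<d(a,b)$ of an unfired event $e$. An unfired event $e$ is *ready* if the following prerequisites are met:

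1. Every $f$ with a precedence $\theta(f)<\theta(e)$ has fired.
2. For each break constraint on $e$, the group $B$ meets at least two components of $G$.
3. For each isolation constraint on $e$, the component of $a$ contains no other element of $B$.

The *sweep* repeatedly fires any ready event and deletes its edges from $G$ one at a time. Each deletion either preserves the components or splits one component in two.

**Lemma 5.**

(i) If all events fire, the run yields a solution in which $S$ is binary and $\theta$ increases along the firing order.

(ii) Let $(S,\tau,\theta)$ be any solution. Before any firing, and also when the sweep stops, each event that minimizes $\theta$ among the unfired events is ready.

*Proof.* (i) The graph starts connected and ends with no edges, so the splits form a binary species tree $S$. Let a clock tick at each firing and at each split, with a firing preceding the splits it causes. Define $\theta$ and $\tau$ by this clock.

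For $|A|\ge2$, the value $d(A)$ is the time at which $A$ ceases to lie in one component. A held pair is connected until its event fires, so all holds are satisfied. The other constraints are satisfied because each event was ready when it fired.

(ii) Let $e$ be such an event and put $t=\theta(e)$. Its predecessors have smaller times, so they have fired. Every edge $ab$ of $G$ belongs to an unfired event $f$, and hence $d(a,b)>\theta(f)\ge t$. By (★), every component of $G$ lies in one equivalence class at time $t$. So no set $A$ with $d(A)<t$ lies in one component. This gives prerequisites 2 and 3. ∎

Consequently, the system has a solution if and only if the sweep fires all events. This holds for every order of choosing ready events. Sections 5 and 6 complete the proof of Theorem 4.

## 4. A linear-size encoding of the gene forest

Choose representatives $r(v)\in Z_v$ bottom-up. A leaf takes its own species, and an inner vertex copies the representative of one vertical child. For each speciation $u$, form the group
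$$B_u=\{r(v):v\text{ is a child of }u\}.$$
The two representatives of a divergent pair are distinct.

Take one event for each inner vertex of $T$, and consider these constraints.

- **(C1)** $\theta(u)<\theta(v)$ for each edge $(u,v)$ with $v$ inner.
- **(C2)** $\theta(u)<d(r(u),r(v))$ for each vertical edge $(u,v)$ with $r(u)\neq r(v)$.
- **(C3)** $d(r(u),r(v))<\theta(u)$ for each transfer edge $(u,v)$.
- **(C4)** For each inner child $v$ of a speciation $u$: $d(r(v),b)<\theta(v)$ for all $b\in B_u\setminus\{r(v)\}$.
- **(C5)** For each inner child $v$ of a speciation $u$: $d(B_u)<\theta(v)$.

Here (C3) is a break constraint on a group of size two. All five families have total size $O(n)$ and can be built in $O(n)$ time.

Constraints (C2), together with (C1) on vertical edges, imply
$$\theta(u)<d(Z_u)\quad\text{for every inner vertex }u. \tag{1}$$
To see this, use induction from the leaves. Each vertical child $v$ of $u$ has $d(Z_v)>\theta(u)$, either because $v$ is a leaf or because $d(Z_v)>\theta(v)>\theta(u)$. Thus at time $\theta(u)$ the set $Z_v$ lies in the equivalence class of $r(v)$. By (C2), this is the class of $r(u)$, and (1) follows from (★). Conversely, (1) implies (C2).

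Call disjoint nonempty sets $A,A'\subseteq\Sigma$ *apart* in $S$ if $\operatorname{lca}A$ and $\operatorname{lca}A'$ are incomparable.

**Lemma 6.** Fix any dating of $S$, disjoint sets $A,A'$, and elements $a\in A$, $a'\in A'$. The following are equivalent:

1. $A$ and $A'$ are apart.
2. $d(a,a')<\min(d(A),d(A'))$.
3. $S$ displays every triplet $xy|z$ with $x\ne y$ in one of the two sets and $z$ in the other.

In that case $\operatorname{lca}(A\cup A')=\operatorname{lca}(a,a')$.

*Proof.* The vertex $\operatorname{lca}(a,a')$ is comparable with both $\operatorname{lca}A$ and $\operatorname{lca}A'$. So condition 2 says that it is strictly above both. Equivalently, they lie in the subtrees of different children of $\operatorname{lca}(a,a')$. This is equivalent to condition 1, and it implies condition 3 and the last claim.

If condition 1 fails, say $\operatorname{lca}A'\preceq\operatorname{lca}A$, then $|A|\ge2$ by disjointness. Choose $x,y\in A$ with $\operatorname{lca}(x,y)=\operatorname{lca}A$. Then $xy|a'$ is not displayed. ∎

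Let $\mathcal V(T)$ be the system consisting of (C1) on vertical edges only, (C2) and (C4).

**Lemma 7.** For any dated tree $S$, the system $\mathcal V(T)$ can be satisfied if and only if $Z_v$ and $Z_w$ are apart for all distinct children $v,w$ of every speciation.

*Proof.* Suppose $\mathcal V(T)$ is satisfied. Then $d(r(v),r(w))<d(Z_v)$. This is trivial if $v$ is a leaf, and follows from (C4) and (1) otherwise. The same holds for $w$, so Lemma 6 applies.

Conversely, let $M$ exceed all finite dates and put
$$\theta(v)=\min(d(Z_v),M)-\eta\cdot\operatorname{height}_T(v),\qquad \eta>0.$$
Then (1) holds, and hence (C2). Along a vertical edge $(u,v)$ we have $d(Z_u)\le d(Z_v)$ and the height decreases, which gives (C1). For small $\eta$, Lemma 6 gives (C4). ∎

**Proposition 8.** A species tree is time-consistent for $T$ if and only if it is feasible for (C1)–(C4).

*Proof.* Suppose $\mu,\tau_T,\tau_S$ satisfy (R1)–(R4). Date the inner vertices of $S$ by $\tau_S$. By (R1) and (R3), $\mu(v)\succeq\operatorname{lca}(Z_v)$, and so $\tau_T(v)\le d(Z_v)$.

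For a divergent pair $v,w$, the images are incomparable ancestors of $r(v)$ and $r(w)$. Both therefore lie strictly below $\operatorname{lca}(r(v),r(w))$. By (R4),
$$d(r(v),r(w))<\min(\tau_T(v),\tau_T(w)). \tag{2}$$
Hence $\theta(v)=\tau_T(v)-\eta$ satisfies (C1)–(C4) for small $\eta>0$.

Conversely, take a solution. Since all inequalities are strict, we may assume that no value of $\theta$ equals a date. For a sufficiently large $M$, let $\tau_S$ equal $\tau$ on inner vertices, $M$ on leaves, and $-M$ at the top of the extra edge. Define $\mu$ and $\tau_T$ as follows.

- For a leaf or speciation $v$, put $\mu(v)=\operatorname{lca}(Z_v)$ and $\tau_T(v)=\tau_S(\mu(v))$.
- For any other $v$, put $\tau_T(v)=\theta(v)$. Let $\mu(v)$ be the edge on the path from the top to $\operatorname{lca}(Z_v)$ whose time interval contains $\theta(v)$. This edge exists by (1).

Then (R1) holds, and $\theta(v)\le\tau_T(v)$ for every inner $v$. Inequality (2) holds for children of a speciation by (C4), and for the ends of a transfer edge by (C3) and (C1). So for a divergent pair, $\mu(v)$ and $\mu(w)$ lie strictly below $\operatorname{lca}(r(v),r(w))$, on the paths to $r(v)$ and $r(w)$ respectively. This proves (R2).

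Next consider an edge $(u,v)$ of $T$. If $u$ is not a speciation, then $\tau_T(u)=\theta(u)<\tau_T(v)$, by (C1) or by the choice of $M$. If $u$ is a speciation with another child $w$, then (2) gives
$$\tau_T(u)=d(Z_u)\le d(r(v),r(w))<\tau_T(v).$$
This proves (R4).

Finally, let $v$ be a proper vertical descendant of $u$. Both images lie on the path from the top to $r(v)$, and $\tau_T(u)<\tau_T(v)$. This proves (R3). ∎

**Proposition 9.** Let $\mathcal G(T)$ consist of (C1), (C2), (C3) and (C5), together with a copy of $\mathcal V(T)$ on a disjoint set of events. A species tree is a GTC solution if and only if it is feasible for $\mathcal G(T)$.

*Proof.* By Lemma 6, $S$ displays $\mathcal R(T)$ if and only if $Z_v$ and $Z_w$ are apart for all divergent pairs.

Let $S$ be a GTC solution, and let $\varphi$ be a topological numbering of $A(T,S)$ by integers. By (A2), $\varphi$ dates the inner vertices of $S$. The copy of $\mathcal V(T)$ can be satisfied by Lemma 7. For the other events put $\theta(v)=\varphi(v^*)-\tfrac12$.

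- (C1) follows from (A1).
- By (A3), $\varphi(v^*)\le d(Z_v)$. This gives (1), and hence (C2).
- For a transfer edge $(u,v)$, Lemma 6 gives $\operatorname{lca}(r(u),r(v))=\operatorname{lca}(Z_u\cup Z_v)$. So (C3) follows from (A4).
- For a speciation $u$ and each child $v$, apartness places $\operatorname{lca}(Z_v)$ below $\operatorname{lca}(B_u)$. Hence $\operatorname{lca}(B_u)=u^*$, and (C5) follows from (A1).

Conversely, take a solution of $\mathcal G(T)$. The sets of any two children of a speciation are apart by Lemma 7. For a transfer edge $(u,v)$, constraints (C3) and (C1) and inequality (1) give
$$d(r(u),r(v))<\theta(u)<\min(d(Z_u),d(Z_v)).$$
So $Z_u$ and $Z_v$ are apart, and $S$ displays $\mathcal R(T)$.

Put $\varphi=\tau$ on $V(S)$, and $\varphi=\theta$ on duplications and transfers. The other vertices of $T$ are isolated in $A(T,S)$. The function $\varphi$ strictly increases along the arcs (A2), along (A3) by (1), and along (A4) by (C3).

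Consider an arc $u^*\to v^*$ of type (A1). The value $\varphi(u^*)$ is finite, so $\varphi$ increases if $v$ is a leaf. Otherwise $\varphi(v^*)\ge\theta(v)$ by (1). If $u$ is not a speciation, then $\theta(v)>\theta(u)=\varphi(u^*)$. If $u$ is a speciation, then $\theta(v)>d(B_u)\ge d(Z_u)=\varphi(u^*)$. Thus $A(T,S)$ is acyclic. ∎

When all speciations are binary, (C4) and (C5) coincide, and so do the two formulations. In general they differ.

**Example 10.** Let the root be a speciation with three children: leaves of species $b$ and $c$, and a transfer vertex $v$. Let $v$ have a vertical edge to a leaf of species $a$, and a transfer edge to a transfer vertex $w$. Let $w$ have a vertical edge to a leaf of species $c$, and a transfer edge to a speciation $x$ with leaves of species $a$ and $b$.

Then $\mathcal R(T)=\{ab|c\}$. The tree $S=ab|c$ is a GTC solution: its root, $v$, $w$, $\operatorname{lca}(a,b)$ and its leaves form a topological order of the non-isolated vertices of $A(T,S)$. However, (C4), (C1) and (C2) require
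$$d(a,b)<\theta(v)<\theta(w)<\theta(x)<d(a,b).$$
So no species tree is time-consistent for $T$.

### Proof of Theorems 1 and 2 from Theorem 4

Use the system of Proposition 8 or 9. To enforce refinement of $S_0$, view $S_0$ as a gene tree with only speciations and add $\mathcal V(S_0)$ on new events.

By Lemma 7, this requires exactly that sibling clusters of $S_0$ be apart in $S$. That holds if $S$ refines $S_0$. Conversely, suppose it holds, and let $C$ be a cluster of $S_0$ and $z\notin C$. There are sibling clusters $C'\supseteq C$ and $C''\ni z$ in $S_0$. They are apart in $S$, so $z$ is not below $\operatorname{lca}_S(C)$. Hence $C$ is a cluster of $S$.

The resulting system has $N=O(n)$ and $\sum_B|B|\log|B|=O(n\log\Delta+k\log k)$. Theorem 4 gives the stated bounds.

The map $\mu$ of Proposition 8 takes only $O(n)$ additional time. For a duplication or transfer $v$, it is the edge above the cluster that is the component of $r(v)$ when $v$ fires. The vertices $\operatorname{lca}(Z_v)$ are computed bottom-up, using constant-time lca queries after linear preprocessing [8]. ∎

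### Proof of Corollary 3

Encode each triplet $ab|c$ by one event $e$ with $d(a,c)<\theta(e)<d(a,b)$, and apply Theorem 4(c). ∎

The same encoding handles arbitrary relative dates $d(a,b)<d(a',b')$, as studied in [4].

Triplet consistency is also a special case of the gene tree problem. Regard each of $m$ triplets as a gene tree with only speciations, and join these trees by duplications. The result has $3m$ leaves and no transfers. By Lemma 7 and Proposition 8, its time-consistent species trees are exactly the trees displaying the triplets.

## 5. Implementing the sweep

Keep a counter of unmet prerequisites for each event, and a queue of ready events. A prerequisite that is met stays met.

Call a nonempty intersection of a group $B$ with a component of $G$ a *piece* of $B$. The break constraints on $B$ are met when $B$ first has two pieces. The isolation constraints on $a\in B$ are met when $\{a\}$ becomes a piece. So apart from $O(N)$ bookkeeping, we only need to maintain the components and the pieces.

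We first merge parallel edges of $G$ by bucket sorting. An edge is deleted when its last copy is deleted. From now on $G$ is simple and has at most $\min(N,k^2)$ edges.

### 5.1 Bounds (a) and (b)

Connectivity in a $k$-vertex graph can be maintained under edge insertions, edge deletions and queries in amortized time $O(\log^2k/\log\log k)$ per operation [17]. A Las Vegas structure achieves expected amortized time $O(\log k(\log\log k)^2)$ [11]. We use only the answers to queries, so our operation sequence does not depend on the structure's random choices.

After deleting $ab$, ask whether $a$ and $b$ are still connected. If they are not, search $G$ from $a$ and from $b$ in lockstep, as in [7]. This finds the part $X$ of smaller size, counting vertices plus edges, in time proportional to that size. Give $X$ a new component label.

Whenever a vertex or edge lies in $X$, the size of its component at least halves. This happens $O(\log k)$ times, so the searches cost $O(N\log k)$ in total.

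For every $a\in X$ and every occurrence of $a$ in a group, move that occurrence from its piece to a new twin of the piece. Discard pieces that become empty. This costs $O(1)$ per move. All new singleton pieces and first breaks are found by checking the pieces touched. The total is again $O(N\log k)$, which proves (a) and (b).

### 5.2 Reporting the pairs across a cut

For (c), we cannot afford to scan all edges and occurrences on the smaller side of each split. The next structure avoids this. Attaching vertices to random centers is an idea from dynamic spanner algorithms [3].

**Lemma 11.** Fix an integer $\ell\ge1$. Let $D\ge2$ be an integer, and let $U=\{1,\dots,|U|\}$ with $|U|\le D^\ell$. One can maintain an initially empty multiset of pairs of distinct elements of $U$ under insertions, deletions of stored copies, and the following operation:

> $\operatorname{cut}(X)$: given a nonempty list $X\subseteq U$, remove and report all pairs with exactly one element in $X$.

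Reports are always correct and are sorted lexicographically, with equal pairs in order of insertion. Any fixed operation sequence with $q$ insertions and cut sets $X_1,X_2,\dots$ takes expected time
$$O_\ell\Big(|U|+q+D\sum_i|X_i|\Big).$$

*Proof.* Using a hash table, store the multiset as a simple graph $W$ with a list of copies at each edge. Radix sort in base $D$ orders $s$ reported edges in $O_\ell(s+D)$ time, which is within the bound. It remains to find the crossing edges of $W$.

We use induction on $\ell$. For $\ell=1$, scan all edges at $X$. There are at most $D|X|$ of them.

*The structure for $\ell\geq2$.* Choose a uniformly random ordering of $U$. Its first $\lceil|U|/D\rceil\le D^{\ell-1}$ elements form the set $C$ of *centers*. If $v$ has a neighbor in $C$, let $h(v)$ be its first neighbor in the ordering, and call the edge $\{v,h(v)\}$ the *hook* of $v$. Otherwise $h(v)$ is undefined.

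If $h(v)$ and $h(w)$ are defined and distinct, the edge $vw$ has the *image* $\{h(v),h(w)\}$. Store all images, with pointers to their edges, in an independent recursive structure on $C$.

Call an edge *light* if it is the hook of one of its ends, or if one of its ends has no hook. Every vertex keeps doubly linked lists of its edges and of its light edges.

To *refresh* $v$, recompute $h(v)$ and update the lightness and image of every edge at $v$. This takes $O(1+\deg v)$ work and at most $\deg v$ recursive insertions and deletions each.

*Updates.* When an edge is inserted, check in constant time whether it becomes the hook of either end. Refresh each end for which it does, and record the new edge's lightness and image. When an edge is deleted, delete its image and refresh each end whose hook it was.

*Cuts.* Mark $X$ and do the following.

1. Scan the light edges at $X$. This finds all crossing light edges, and hence the set $Y$ of vertices whose hooks cross.
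2. If $X\cap C\neq\emptyset$, call $\operatorname{cut}(X\cap C)$ recursively. Inspect the edges whose images are reported.
3. Scan all edges at $Y$.
4. Remove all crossing edges found, together with any of their images still stored. Recompute $h$ on all of $Y$, and then complete the refreshes of the vertices of $Y$.

For correctness, consider an edge $vw$ that is not light and has no end in $Y$. Then $v$ is on the same side as $h(v)$, and $w$ is on the same side as $h(w)$. So $vw$ crosses if and only if it has an image and that image crosses. Hence steps 1–3 find every crossing edge.

For the same reason, a surviving edge whose image was removed in step 2 has an end in $Y$, and is updated in step 4. The function $h$ changes only on $Y$. Thus the structure is correct after the operation.

*Cost of refreshes.* The sequence of graphs $W$ does not depend on the random ordering. Suppose $v$ has degree $g$, and fix $c$ of its edges. Its hook is among them with probability at most $c/g$, because each neighbor is equally likely to come first. Charging $g$ when this happens costs at most $c$ in expectation.

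Apply this to an inserted edge, using the degree after insertion. Apply it also to a deleted edge, or to the crossing edges at $v$, using the degree before removal. Each of at most $q$ edges is inserted once, is removed at most once, and has two ends. So the expected total degree of refreshed vertices is at most $4q$.

It follows that the expected number of recursive insertions is at most $5q$. Every reported image was inserted earlier. Therefore updates and steps 2–4 take $O(q)$ expected time outside the recursion.

*Cost of step 1.* Crossing edges are removed, so scanning them costs $O(q)$ in total. Any other scanned edge has both ends in $X$. It is either the hook of a vertex of $X$, or is incident to a vertex of $X$ that has no hook.

A vertex of degree $g$ has no hook with probability at most $(1-1/D)^g$, and $g(1-1/D)^g\le D$. So the expected number of these edges is at most $(D+1)|X|$.

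*The recursion.* The answers of the recursive structure, including their order, are determined by the operations it receives. Conditioned on our random ordering, it therefore receives a fixed operation sequence. The induction hypothesis applies to that sequence. Taking expectations, and using $|X\cap C|\le|X|$, completes the proof. ∎

For the rest of this section, fix an integer $\ell>1/\varepsilon$ and put $D=\lceil k^{1/\ell}\rceil$. Then $Dk\log k=O(k^{1+\varepsilon})$.

### 5.3 Components

We combine Lemma 11 with Thorup's sampling certificate [16], analyzed as in the sampling lemma of [12]. Aamand et al. [1] obtain $O(m+k\operatorname{polylog}k)$ for decremental connectivity with a Monte Carlo algorithm. The following short Las Vegas version suffices here.

**Lemma 12.** Let $G$ be a connected graph on $\Sigma$ with $m$ edges. For any fixed deletion sequence, its components can be maintained in expected total time $O(m+k^{1+\varepsilon})$. At each split, the part with fewer vertices is output in sorted order. Ties go to the part containing the least vertex.

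*Proof.* Sample each edge independently with probability $p=1/\lceil\log k\rceil^2$. Let $H$ be the graph of surviving sampled edges. A surviving unsampled edge is *promoted* as soon as its ends lie in different components of $H$. Until then it is stored in the structure of Lemma 11. Let $K$ consist of $H$ and the surviving promoted edges. Then $K$ and $G$ have the same components.

Maintain spanning forests of $H$ and $K$ with the structure of [10], which takes $O(\log^2k)$ amortized time per insertion or deletion. When a component splits, a lockstep traversal of its two trees lists the smaller part in time proportional to its number of vertices.

To delete an unsampled edge, remove it from $K$ or from the structure of Lemma 11. To delete a sampled edge, first remove it from $H$. If this splits off a smaller part $X$, call $\operatorname{cut}(X)$ and promote the reported edges. Then remove the deleted edge from $K$.

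With this order of operations, components of $H$ and of $K$ never merge. In each graph the smaller parts therefore have total size $O(k\log k)$. Sorting them costs $O(k\log^2k)$.

To count promotions, extend the deletion sequence to an order of all edges. Let $F_e$ be the event that the ends of $e$ are not connected by sampled edges later than $e$. This event is independent of whether $e$ is sampled. The sampled edges for which $F_e$ holds form a forest, since $F_e$ fails for the earliest edge of any sampled cycle. Hence
$$p\sum_e\Pr(F_e)\le k-1.$$
Every promoted edge satisfies $F_e$, so at most $k/p$ edges are promoted in expectation. The expected total time is
$$O\big((pm+k/p)\log^2k+m+Dk\log k\big)=O(m+k^{1+\varepsilon}).\qquad∎$$

### 5.4 Pieces, and bound (c)

Store every piece as a doubly linked list of occurrences, each pointing to its piece. Store the pairs of consecutive elements of all these lists in a second instance of Lemma 11. When Lemma 12 outputs a part $X$, mark $X$ and call $\operatorname{cut}(X)$. A piece is split if and only if one of its consecutive pairs is reported.

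Suppose a piece splits into parts of sizes $s\le s'$. At most $2s$ of its pairs are reported. They divide its list into runs inside $X$ and runs outside $X$, and every run has an end at a reported pair. Traverse the inside runs and the outside runs in lockstep. This lists the smaller part in $O(s)$ time.

Move these $s$ occurrences to a new list and close the gaps in the old list. This takes $O(s)$ work and $O(s)$ insertions and deletions of pairs. Then check whether either new piece is a singleton, and whether the group has split for the first time.

An occurrence in a group $B$ belongs to the smaller part at most $\log_2|B|$ times. So there are $O(\sum_B|B|\log|B|)$ insertions in total. The sets $X$ have total size $O(k\log k)$.

Every answer given by Lemmas 11 and 12 is determined by the preceding operations, and the sweep is deterministic given those answers. The operation sequences it issues are thus fixed by the input, as both lemmas require. The expected total time is
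$$O\Big(N+\sum_B|B|\log|B|+k^{1+\varepsilon}\Big),$$
which proves (c).

## 6. Listing all feasible trees

A *prefix* $\Pi$ is a rooted tree whose nodes are nonempty subsets of $\Sigma$. Its root is $\Sigma$, and the children of each inner node partition that node into at least two parts. A leaf with at least two species is *open*.

A species tree *extends* $\Pi$ if it is obtained by replacing each open leaf $X$ with a species tree on $X$. Call $\Pi$ *viable* if some feasible tree extends it.

Let $\mathcal C$ be the given timing system. Form $\mathcal C_\Pi$ by adding an event $z_X$ for every node $X$ with $|X|\ge2$, together with these constraints.

- **(P1)** $\theta(z_X)<\theta(z_Y)$ for each non-singleton child $Y$ of $X$.
- **(P2)** Holds of $z_X$ along the edges of a path. If $X$ is open, the path goes through all species of $X$. If $X$ is inner, it goes through one species from each child.
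- **(P3)** $\theta(e)<\theta(z_X)$ for every hold $\theta(e)<d(a,b)$ of $\mathcal C$ with $a,b$ in different children of $X$.

Given (P1), the constraints (P2) are equivalent to
$$\theta(z_X)<d(X)\quad\text{for all non-singleton nodes }X. \tag{3}$$
This follows from (★) by induction from the leaves, as for (1). The system $\mathcal C_\Pi$ has size $O(N)$ and no new groups. It can be built in $O(N)$ time using lca queries in $\Pi$.

**Lemma 13.** The prefix $\Pi$ is viable if and only if $\mathcal C_\Pi$ has a solution.

*Proof.* Given a solution of $\mathcal C$ whose tree extends $\Pi$, put $\theta(z_X)=d(X)-\eta$ for small $\eta>0$. This satisfies (P1)–(P3).

Conversely, let $(S',\tau',\theta)$ solve $\mathcal C_\Pi$, and write $d'$ for its lca dates. Build $S$ from $\Pi$ by replacing each open leaf $X$ with the restriction of $S'$ to $X$, keeping its dates. Give each inner node $X$ of $\Pi$ the date $\theta(z_X)$. By (P1) and (3), this is a dating.

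If a set $A$ lies within one leaf of $\Pi$, then $d(A)=d'(A)$. Otherwise its lca is an inner node $X\supseteq A$ of $\Pi$, and
$$d(A)=\theta(z_X)<d'(X)\le d'(A).$$
No value of $d$ has increased, so the break and isolation constraints remain true. Holds within a leaf of $\Pi$ are unchanged. All other holds of $\mathcal C$ follow from (P3). Thus $S$ is feasible and extends $\Pi$. ∎

Now let $\Pi$ be viable and let $X$ be an open leaf. Run the sweep on $\mathcal C_\Pi$ **without firing $z_X$**, until no other event is ready. Form the graph on $X$ whose edges are the pairs $a,b\in X$ held by unfired events of the original system $\mathcal C$. Let $\pi$ be its partition into components.

For a partition $Q$ of $X$ into at least two parts, let $\Pi+Q$ be the prefix obtained by making these parts the children of $X$.

**Lemma 14.** The prefix $\Pi+Q$ is viable if and only if every part of $Q$ is a union of blocks of $\pi$.

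*Proof.* Call an event of $\mathcal C$ *crossing* if it holds two species in different parts of $Q$. The condition on $Q$ says exactly that all crossing events fired in the interrupted sweep.

We first claim that $\mathcal C_{\Pi+Q}$ has a solution if and only if $\mathcal C_\Pi$ has a solution with
$$\theta(e)<\theta(z_X)\quad\text{for every crossing event }e. \tag{4}$$
A solution of $\mathcal C_{\Pi+Q}$ restricts to such a solution, by (3) and (P3). In the other direction, give each new event $z_Y$ a time strictly between $\theta(z_X)$ and $d(X)$. Since $d(X)\le d(Y)$, conditions (P1) and (3) hold. The new constraints (P3) are exactly (4). This proves the claim.

When the interrupted sweep stops, no event other than $z_X$ is ready. By Lemma 5(ii), in every solution of $\mathcal C_\Pi$ the event $z_X$ is the unique earliest among the unfired events. So (4) is possible only if all crossing events have fired.

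Conversely, $\mathcal C_\Pi$ has a solution by Lemma 13, so the interrupted sweep can be continued until all events fire. By Lemma 5(i), this gives a solution in which every event fired before the interruption precedes $z_X$. If all crossing events had fired, this solution satisfies (4). Lemma 13 applied to $\Pi+Q$ finishes the proof. ∎

**The enumeration.** First test whether $\mathcal C$ has a solution. If it does, search depth-first from the one-node prefix, doing the following at each prefix $\Pi$.

1. If $\Pi$ has no open leaf, output it.
2. Otherwise, choose the open leaf $X$ with the smallest minimum element and compute $\pi$.
3. Recurse on $\Pi+Q$ for every coarsening $Q$ of $\pi$ with at least two parts. To list only binary trees, use the coarsenings with exactly two parts.

By Lemma 14, every visited prefix is viable, so every output is feasible. A feasible tree extending $\Pi$ extends exactly one prefix $\Pi+Q$. Hence every required tree is output exactly once.

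The search has no dead ends. A viable prefix with an open leaf $X$ has some viable expansion at $X$. So $\pi$ has at least two blocks, and it has a coarsening with exactly two parts.

The depth is at most $k-1$. Successive coarsenings can be generated in $O(k)$ time each, using restricted growth strings, or a binary counter in the two-part case. Before the first output, between outputs, and after the last output, the search makes $O(k)$ steps. Each step costs at most one sweep plus $O(N)$ time. The stack takes $O(k^2)$ words.

This completes the proof of Theorem 4, and hence of Theorems 1 and 2 and Corollary 3. ∎
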